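\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Sharp threshold for shock-free flow, and cavitation, in the Riemann
problem of a one-dimensional quantum liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove long-time asymptotics for the Riemann problem of the one-dimensional
extended Gross-Pitaevskii equation, whose wave patterns have so far been
obtained from simulations and formal modulation theory. We first determine,
over the whole three-parameter family, which far-field states admit a
self-similar flow without dispersive shocks. For the dam break into vacuum the
threshold is the saturation density $4/9$. At and above it, every solution
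converges to a rarefaction fan closed by a sharp front moving at the antikink
speed, with a relative error $O(t^{-1/3})$. This holds for any smoothing of the
step and for perturbations of any size. Below it no such flow exists. We also
prove convergence to two rarefaction waves, and the opening of a vacuum cavity
when the two sides separate fast enough. In an explicit window of velocities
the same far-field states produce either a cavity or a liquid under tension, so
the Riemann data do not determine the outcome. Finally, we show that traveling
dispersive shock waves cannot contain an exact Whitham shock. The proofs use a
modulated energy and do not require integrability.
\end{abstract}
\maketitle

\section{INTRODUCTION}

A fluid without dissipation cannot resolve a steep front into a classical
shock. The front either flattens into a rarefaction wave or turns into a
dispersive shock wave (DSW), an expanding train of nonlinear
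oscillations~\cite{ElHoefer}. The basic test of which occurs is the Riemann
problem, in which two uniform states are placed side by side.

The usual tool for this problem is Whitham averaging~\cite{Whitham},
supplemented in nonintegrable models by El's closure~\cite{El,Hoefer}. These
methods are formal. For the cubic nonlinear Schr\"odinger (NLS) equation their
predictions~\cite{EGGK} have been proved by inverse
scattering~\cite{Jenkins,WangYan}. We know of no corresponding theorem for a
nonintegrable NLS equation.

Attractive Bose mixtures provide such an equation. Mean-field repulsion and the
Lee-Huang-Yang (LHY) correction combine into an extended Gross-Pitaevskii
equation (eGPE)~\cite{Petrov,PetrovAstra}. It describes a self-bound liquid,
with droplets, bubbles and kinks~\cite{Katsimiga}. Chandramouli, Mistakidis,
Katsimiga and Kevrekidis~\cite{CMKK} studied its Riemann problem, mostly at
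zero initial velocity, using El's closure and simulations up to $t=2000$. They
found rarefaction waves, several kinds of DSW, and antikinks that advance into
vacuum. Radial dam breaks have since been studied~\cite{Bristy}, and the
cubic-quintic model was treated earlier by Whitham theory~\cite{Crosta}. The
closest rigorous work on competing nonlinearities concerns a single kink:
its orbital stability~\cite{HKP} and its pinning by a
potential~\cite{KP}. It does not cover data whose left density differs from
that of the kink, which lie at infinite distance from it.

The purpose of this work is to decide, with proofs valid for all times, when
the eGPE Riemann problem is free of DSWs and what its solution is in that case.
Theorem~\ref{th:class} lists all possible shock-free limits.
Theorem~\ref{th:main}, the main result, proves convergence to them for data of
arbitrary size. It includes the rarefaction-antikink pattern observed in
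Ref.~\cite{CMKK}, with the front speed predicted there. Theorem~\ref{th:meta}
shows that the three parameters of the Riemann problem do not always determine
the long-time state. Proposition~\ref{pr:tdsw} answers in the negative the
question, raised in Ref.~\cite{CMKK}, of heteroclinic connections behind the
``traveling DSW''.

Our tool is the relative entropy of Dafermos and
DiPerna~\cite{Dafermos,DiPerna}, which has a favorable sign on rarefaction
waves~\cite{ChenChen}. Its dispersive versions have been used for
semiclassical limits and weak-strong stability on bounded time
intervals~\cite{LinZhang,GLT,GT}. Two new ingredients adapt it to the present
problem. First, the vacuum has zero energy relative to the saturated liquid, so
one can compare the solution with a flow that contains no front and locate the
front afterwards. Second, a confining term in the comparison flow offsets the
negative LHY pressure inside a cavity.

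Section~\ref{s:setup} specifies the model and the data.
Section~\ref{s:hydro} classifies the shock-free flows and introduces the
modulated energy. Section~\ref{s:dyn} treats the long-time dynamics, and
Section~\ref{s:sum} lists what remains open. The appendices contain the
existence theory, the proof of the classification and the mass estimates.

\section{Setup \& initial condition}\label{s:setup}

In the units of Ref.~\cite{CMKK} the eGPE is
\begin{equation}\label{egpe}
i\psi_t+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0,\qquad f(\rho)=\rho-\sqrt\rho .
\end{equation}
The left ($k=1$) and right ($k=2$) states are the plane waves
\[
\Psi_k=\sqrt{\rho_k}\,
\exp i\big[u_kx-(\tfrac12u_k^2+f(\rho_k))t+\alpha_k\big].
\]
By reflection we may take $\rho_1\ge\rho_2\ge0$, and we assume $\rho_1>0$. By
Galilean invariance only $u_2-u_1$ matters, and $u_1=u_2$ is the dam break.

Fix a smooth $\chi\ge0$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$, and
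put $\Psi=\chi(-x)\Psi_1+\chi(x)\Psi_2$. We admit all data with
\begin{equation}\label{data}
\psi(\cdot,0)-\Psi(\cdot,0)\in H^2(\mathbb R).
\end{equation}
No smallness is required. This class contains the $\tanh$ ramps of
Ref.~\cite{CMKK}, of any steepness, together with any localized disturbance of
them. Each such datum has a unique global solution with
$\psi-\Psi\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$; see
Appendix~\ref{a:exist}. Below, $C$ denotes constants independent of $t$.

\section{Dispersive hydrodynamic formulation}\label{s:hydro}

Write $A=|\psi|$, $\rho=A^2$ and $m=\mathrm{Im}(\psi^*\psi_x)$. The internal
energy, pressure and speed of sound are
\[
e=\tfrac12\rho^2-\tfrac23\rho^{3/2},\qquad
P=\rho f-e=\tfrac12\rho^2-\tfrac13\rho^{3/2},\qquad
c^2=P'=\rho-\tfrac12\sqrt\rho .
\]
With $E=\frac12|\psi_x|^2+e(\rho)$, the solution obeys
\begin{equation}\label{laws}
\rho_t+m_x=0,\qquad m_t+S_x=0,\qquad E_t+Q_x=0,
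\end{equation}
where $S=|\psi_x|^2+P-\frac14\rho_{xx}$ and
$Q=\frac12\mathrm{Im}(\psi_x^*\psi_{xx})+fm$. The dispersionless form of these
laws, for a density $R$ and a velocity $U$, is
\begin{equation}\label{euler}
\begin{gathered}
R_t+(RU)_x=0,\qquad (RU)_t+\big(RU^2+P(R)\big)_x=0,\\
\big(\tfrac12RU^2+e(R)\big)_t+\big(RU(\tfrac12U^2+f(R))\big)_x=0 .
\end{gathered}
\end{equation}
Two densities are distinguished. The system is hyperbolic for $\rho>1/4$. The
pressure vanishes at the saturation density $4/9$, where $f=-2/9$ and $c=1/3$,
and it is negative for $0<\rho<4/9$.

For $\rho\ge1/4$ define
\[
\ell(\rho)=\int_{4/9}^{\rho}\frac{c(y)}{y}\,dy
=\sqrt{2A(2A-1)}-\ln\big(\sqrt{2A}+\sqrt{2A-1}\big)-\delta_0,
\]
where $\delta_0=-\ell(1/4)=\frac23-\frac12\ln3\approx0.117$. Whenever they are
defined, set
\[
V_1=u_1+\ell(\rho_1),\qquad V_2=u_2-\ell(\rho_2),\qquad \Gamma=V_2-V_1 .
\]
With $\xi=x/t$, the rarefaction fans that leave the two states are
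\begin{equation}\label{fans}
\begin{aligned}
\text{1-fan:}&\quad \ell(R)+c(R)=V_1-\xi,& U&=V_1-\ell(R),\\
\text{2-fan:}&\quad \ell(R)+c(R)=\xi-V_2,& U&=V_2+\ell(R).
\end{aligned}
\end{equation}
Both $\ell'$ and $c'$ are positive for $R>1/4$. Hence the fans are smooth
there, and $dU/d\xi>0$.

\subsection{Shock-free profiles}

Call a bounded measurable pair $(R,U)(\xi)$, $R\ge0$, \emph{admissible} if
$(R,RU)$ takes the far-field values for large $|\xi|$. Call it a \emph{laminar
profile} if it also solves all three equations~\eqref{euler} in the sense of
distributions. The energy law is included because the eGPE conserves energy.
An evolution is \emph{laminar} if $(\rho,m)(Tx,Tt)$ tends to $(R,RU)(x/t)$ in
the sense of distributions as $T\to\infty$, for some laminar profile.

There are four kinds of profile. In each of them a fan may be empty.
\begin{itemize}
\item[(A)] \emph{Rarefaction and antikink}, for $\rho_2=0$ and
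$\rho_1\ge4/9$. A 1-fan leads to the plateau $(4/9,V_1)$, which occupies
$V_1-\frac13<\xi<V_1$. There is vacuum for $\xi>V_1$.
\item[(B)] \emph{Two rarefactions}, for $\rho_2\ge1/4$ and
$-2\ell(\rho_2)\le\Gamma\le2\delta_0$. The fans lead to a common state with
$\ell(\rho_m)=-\Gamma/2$ and $u_m=(V_1+V_2)/2$.
\item[(C)] \emph{Cavity}, for $\rho_2\ge4/9$ and $\Gamma>0$. The fans lead to
the plateaus $(4/9,V_1)$ and $(4/9,V_2)$. There is vacuum for $V_1<\xi<V_2$.
\item[(D)] \emph{Contact}, for $0<\rho_2<1/4$. A 1-fan leads to a state
$(\bar\rho,u_2)$ with $P(\bar\rho)=P(\rho_2)$, and the density changes to
$\rho_2$ at $\xi=u_2$. For given densities this allows at most one value of
$u_2-u_1$.
\end{itemize}

\begin{theorem}\label{th:class}
The laminar profiles are exactly (A)--(D). In particular, a dam break with
$\rho_1>\rho_2$ has one if and only if either $\rho_2=0$ and $\rho_1\ge4/9$, or
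$P(\rho_1)=P(\rho_2)$.
\end{theorem}

When there is no laminar profile, the wave function cannot settle to a slowly
varying self-similar flow. To state this, let
$\langle g\rangle=T^{-2}\int_T^{2T}\!\int_{|x|<KT}g\,dx\,dt$.

\begin{corollary}\label{co:osc}
Suppose that no laminar profile exists. For every solution and every admissible
$(R,U)$ there is a $K$ such that
\[
\limsup_{T\to\infty}\big\langle|\rho-R|^2+|\psi_x-iU\psi|^2\big\rangle>0
\quad\text{or}\quad
\limsup_{T\to\infty}\big\langle|\psi_{xx}|^2+|\psi|^6\big\rangle=\infty .
\]
\end{corollary}

Both statements are proved in Appendix~\ref{a:class}. The corollary applies to
every dam break for which Ref.~\cite{CMKK} reports a DSW, on either side of the
hyperbolic threshold.

\subsection{Modulated energy}

Let $v$, $\mu$ and $p$ be functions of $(x,t)$, to be thought of as a
comparison velocity, chemical potential and pressure. We take them and $v_x$ to
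be locally Lipschitz. On each bounded time interval they are to be constant for
large $|x|$, with $p=P(\rho_k)$ at both ends and $(v,\mu)=(u_k,f(\rho_k))$ at
each end where $\rho_k>0$. Put $D=\partial_x-iv$, $j=m-v\rho$ and
\[
h=\tfrac12|D\psi|^2+e(\rho)-\mu\rho+p,\qquad \HH(t)=\int_{\mathbb R} h\,dx .
\]

\begin{lemma}\label{le:id}
The integral $\HH$ is finite, and
$\dot\HH=\int\mathcal S\,dx-\frac14\int v_{xx}\rho_x\,dx$, where
\begin{equation}\label{source}
\mathcal S=-v_x\big(|D\psi|^2+P(\rho)-p\big)-j(v_t+vv_x+\mu_x)
-\rho(\mu_t+v\mu_x)+p_t+vp_x .
\end{equation}
\end{lemma}

\begin{proof}
Near infinity $h$ is of second order in $\psi-\Psi$ and its derivative, so it
is integrable. We have $h=E-vm+(\frac12v^2-\mu)\rho+p$. Define
$\mathcal F=Q-vS+(\frac12v^2-\mu)m+vp$. Equations~\eqref{laws} and the identity
$|\psi_x|^2=|D\psi|^2+2vj+v^2\rho$ give
\begin{equation}\label{local}
h_t+\mathcal F_x=\mathcal S+\tfrac14v_x\rho_{xx}.
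\end{equation}
The flux $\mathcal F$ vanishes on the far-field states, so it belongs to $L^2$
near infinity. Integrate against a cutoff at $|x|\sim n$ and let $n\to\infty$.
\end{proof}

The basic choice is $\mu=f(r)$ and $p=P(r)$, for a comparison density
$r=a^2>0$. Write $g(\rho|r)=g(\rho)-g(r)-g'(r)(\rho-r)$. Using $P'=rf'$ we find
$h=\frac12|D\psi|^2+e(\rho|r)$ and
\begin{equation}\label{source2}
\mathcal S=-v_x\big(|D\psi|^2+P(\rho|r)\big)
-f'(r)(\rho-r)\,\mathcal R_1-j\,\mathcal R_2 .
\end{equation}
Here $\mathcal R_1=r_t+(rv)_x$ and $\mathcal R_2=v_t+vv_x+f(r)_x$ measure the
failure of $(r,v)$ to solve~\eqref{euler}. Neither $e$ nor $P$ is convex, but
direct expansion gives
\begin{align}
e(\rho|r)&=\tfrac12(A-a)^2\big[A^2+(a-\tfrac23)(2A+a)\big],\label{erel}\\
P(\rho|r)&=\tfrac12(A-a)^2\big[A^2+(a-\tfrac13)(2A+a)\big].\label{prel}
\end{align}
For $r\ge4/9$ both are nonnegative for \emph{every} $\rho\ge0$, and
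\begin{equation}\label{coerc}
h\ge\tfrac12|D\psi|^2+\tfrac12A^2(A-a)^2 .
\end{equation}
Moreover $e(0|4/9)=0$, so the vacuum costs nothing relative to the saturated
liquid.

For bounded $a$, Eq.~\eqref{coerc} implies $\rho+|j|\le C(1+h)$. We also have
$|A_x|\le|D\psi|$, $|j|\le A|D\psi|$ and $(\rho-r)_+\le2A(A-a)_+$. The
Cauchy-Schwarz inequality then gives, on any set $I$ of measure $|I|$,
\begin{equation}\label{CS}
\int_I\rho\,dx\le C(|I|+\HH),\qquad
\int_I\big(|j|+|\rho_x|+(\rho-r)_+\big)dx\le C\sqrt{\HH\,(|I|+\HH)} .
\end{equation}

\section{Long-time dynamics}\label{s:dyn}

\begin{theorem}\label{th:main}
Let $\psi$ be any solution with data~\eqref{data}, and let $(R,U)$ be
\begin{enumerate}
\item[(i)] the profile (A); or
\item[(ii)] the profile (B), with $\Gamma\le0$; or
\item[(iii)] the profile (C), with $\psi(\cdot,0)$ odd; or
\item[(iv)] the profile (C), with $\Gamma>8/9$.
\end{enumerate}
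Then for every $K>0$ and all $t\ge1$,
\begin{align}
\int_{\mathbb R}(\partial_x|\psi|)^2\,dx&\le C\,t^{\theta},\label{grad}\\
\int_{|x|<Kt}\Big(|\rho-R(x/t)|+|m-(RU)(x/t)|\Big)dx
&\le C_K\,t^{(2+\theta)/3}.\label{L1}
\end{align}
In cases (i)--(iii) $\theta=0$. In case (iv) $\theta<1$ depends only on
$\Gamma$.
\end{theorem}

A DSW of width proportional to $t$ would make the integral in~\eqref{grad} grow
linearly, so it is excluded. Dividing~\eqref{L1} by $t$ shows that the
evolution is laminar. Together with Theorem~\ref{th:class} this gives a sharp
criterion: \emph{the dam break into vacuum is laminar if and only if
$\rho_1\ge4/9$, however the step is smoothed or perturbed.}
Table~\ref{tab} collects the results.

In the next two subsections we prove $\HH\le Ct^\theta$ in each case, which
gives~\eqref{grad}. Appendix~\ref{a:mass} deduces~\eqref{L1} from this bound.

\begin{table}[t]
\caption{Long-time behavior of the Riemann problem. ``None'' means that there
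is no laminar profile, so that Corollary~\ref{co:osc} applies. Odd data require
$\rho_1=\rho_2$ and $u_1=-u_2$.}\label{tab}
\begin{tabular}{|c|c|l|}\hline
Right density & Condition & Laminar limit\\ \hline\hline
$\rho_2=0$ & $\rho_1\ge4/9$ & (A), for all data\\
 & $\rho_1<4/9$ & none\\ \hline
$\rho_2\ge4/9$ & $\Gamma<-2\ell(\rho_2)$ & none\\
 & $-2\ell(\rho_2)\le\Gamma\le0$ & (B), for all data\\
 & $0<\Gamma<2\delta_0$ & (B) for an open set of data, (C) for odd data\\
 & $2\delta_0\le\Gamma\le8/9$ & (C) for odd data, otherwise undecided\\
 & $\Gamma>8/9$ & (C), for all data\\ \hline
$1/4\le\rho_2<4/9$ & $-2\ell(\rho_2)\le\Gamma<2\delta_0$ &
 (B), for an open set of data\\
 & $\Gamma<-2\ell(\rho_2)$ or $\Gamma>2\delta_0$ & none\\ \hline
$0<\rho_2<1/4$ & off the surface (D) & none\\ \hline
\end{tabular}
\end{table}

\subsection{Mean-field driven dynamics: rarefactions and the antikink}
\label{s:mf}

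In case (ii) we compare $\psi$ with the profile itself. In case (i) we
\emph{remove the front} and continue the plateau $(4/9,V_1)$ to $x=+\infty$.
This choice is allowed in Lemma~\ref{le:id}, because $P(4/9)=P(0)$. In both
cases the comparison density is at least $4/9$.

The corners of the fans have to be rounded, as in the viscous
theory~\cite{MN}. For a nonempty fan $[\xi_a,\xi_b]$, let $\Lambda_\epsilon$ be
the convolution of $\min\{\max\{\xi,\xi_a\},\xi_b\}$ with an even, nonnegative
mollifier supported in $[-\epsilon,\epsilon]$. In and near the fan set
\[
\lambda=\Lambda_{\epsilon(t)}(x/t),\qquad \epsilon(t)=t^{-3/5},\qquad
(r,v)=(R,U)(\lambda).
\]
We work at times $t\ge t_0$, with $t_0$ so large that the rounding takes place
in disjoint layers that do not reach any front. Each layer has length
$2t^{2/5}$.

Along a fan, $(\mathcal R_1,\mathcal R_2)=(R',U')(\lambda_t+\lambda\lambda_x)$,
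and
\[
\lambda_t+\lambda\lambda_x=
\frac{(\Lambda_\epsilon-\xi)\Lambda_\epsilon'}{t}
+\dot\epsilon\,\partial_\epsilon\Lambda_\epsilon .
\]
This vanishes outside the layers. Inside them
$|\Lambda_\epsilon-\xi|\le2\epsilon$ and
$|\partial_\epsilon\Lambda_\epsilon|\le C$, so it is $O(t^{-8/5})$. Furthermore
$v_x\ge0$ everywhere. The second derivative $v_{xx}$ is $O(t^{-7/5})$ in the
layers, $O(t^{-2})$ in the rest of the fans, and zero elsewhere.

By~\eqref{prel}, the first term of~\eqref{source2} is nonpositive. The other
two contribute at most $Ct^{-8/5}(t^{2/5}+\HH)$ to $\dot\HH$. By~\eqref{CS},
\[
\Big|\int v_{xx}\rho_x\,dx\Big|\le
Ct^{-7/5}\sqrt{\HH(t^{2/5}+\HH)}+Ct^{-2}\sqrt{\HH(t+\HH)} .
\]
Adding these bounds gives
\begin{equation}\label{master}
\dot\HH\le Ct^{-6/5}(1+\HH),\qquad\text{hence}\qquad
1+\HH(t)\le\big(1+\HH(t_0)\big)\exp\big(5Ct_0^{-1/5}\big).
\end{equation}
The constant $C$ depends only on the profile. Thus $\HH$ is bounded for all
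time in cases (i) and (ii).

The bound also describes the front in case (i). The antikink of the eGPE has
amplitude
\[
A_{\rm K}(x)=\frac{2/3}{1+e^{2x/3}},\qquad
A_{\rm K}'=-A_{\rm K}(\tfrac23-A_{\rm K}).
\]

\begin{corollary}\label{co:kink}
In case (i), the number of passages of $|\psi|$ between the levels $1/6$ and
$1/2$ is bounded uniformly in time. Given $L,\eta>0$, there is a nonempty open
set of data for which, at all times,
\[
\sup_{|x-X(t)|\le L}\big||\psi(x,t)|-A_{\rm K}(x-X(t))\big|\le\eta,
\qquad X(t)=V_1t+O(1+t^{2/3}).
\]
\end{corollary}

\begin{proof}
Let $b=\min\{A,2/3\}$. By~\eqref{coerc},
$h\ge\frac12b_x^2+\frac12b^2(\frac23-b)^2\ge|b_x|\,b(\frac23-b)$. Each passage
therefore uses a fixed amount of $\HH$, which proves the first claim.

Next complete the square, following Bogomolny~\cite{Bog}. Since $b$ runs from
$2/3$ to $0$,
\[
\HH\ge\sigma+\tfrac12\|q\|_2^2,\qquad q=b_x+b(\tfrac23-b),\qquad
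\sigma=\tfrac4{81}.
\]
Take
$\psi(x,t_0)=\frac32A_{\rm K}(x-V_1t_0)\,a(x,t_0)\exp(i\int_0^xv)$, up to a
constant phase. Then $\HH(t_0)\to\sigma$ as $t_0\to\infty$. Given
$\varepsilon>0$, choose $t_0$ so large that~\eqref{master} yields
$\HH\le\sigma+\varepsilon$ for all $t\ge t_0$, for these data and for all nearby
ones.

Choose $X$ with $b(X)=1/3$. The difference $d=b-A_{\rm K}(\cdot-X)$ satisfies
$d(X)=0$ and $|d_x|\le\frac23|d|+|q|$. Hence
$|d|\le\sqrt{2\varepsilon L}\,e^{2L/3}$ for $|x-X|\le L$. For small
$\varepsilon$ this also forces $b=A$ there.

A rise of $b$ from $1/6$ to $1/3$, or from $1/3$ to $1/2$, would cost a fixed
amount beyond $\sigma$. So for small $\varepsilon$ we have $A\ge1/6$ to the left
of $X$ and $A\le1/2$ to its right. It follows that $|\rho-R|\ge1/36$ between $X$
and $V_1t$, and~\eqref{L1} locates $X$. Finally, move the origin of time to
$t_0$.
\end{proof}

\subsection{LHY driven evolution: cavitation and bistability}

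Inside a cavity the comparison velocity must rise from $V_1$ to $V_2$ while the
comparison pressure stays zero. Equation~\eqref{source} then contains the term
$-v_xP(\rho)$, which has the unfavorable sign for $0<\rho<4/9$. We deal with it
in two ways.

\emph{Odd data, case (iii).} The solution stays odd by uniqueness, and
$V_1=-\Gamma/2<0$. On $x<0$ use the comparison flow of case (i). Multiply
\eqref{local} by a cutoff that falls linearly from $1$ to $0$ across
$(-\eta,\eta)$. Since $Q$ and $m$ are odd, the cutoff contributes $V_1$ times
the mean of $S$ over this interval. Now
\[
S=\tfrac12|\psi_x|^2-\tfrac12\mathrm{Re}(\psi^*\psi_{xx})+P,
\qquad |\psi|\le C|x| .
\]
As $\eta\to0$ the contribution therefore tends to
$\frac12V_1|\psi_x(0,t)|^2\le0$. So~\eqref{master} holds for
$\int_{-\infty}^0h\,dx$. The right half-line follows by reflection, and we let
$\HH$ denote the sum of the two halves.

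\emph{Fast separation, case (iv).} Outside the cavity use the rounded profile
of Sec.~\ref{s:mf}. Let $\gamma=\Gamma/2$. In the left half of the cavity write
$\xi=V_1+\gamma s$ with $0\le s\le1$, and set
\begin{equation}\label{gap}
v=V_1+\gamma s^2,\qquad \mu=-\tfrac29-\tfrac34\gamma^2s^2,\qquad p=0 .
\end{equation}
In the right half write $\xi=V_2-\gamma s$ and set $v=V_2-\gamma s^2$, with the
same $\mu$ and $p$. Then $v$, $v_x$, $\mu$ and $p$ are Lipschitz, and
$v_{xx}=O(t^{-2})$ in the cavity. With $z=A-2/3$,
\begin{equation}\label{hgap}
h=\tfrac12|D\psi|^2+\tfrac12\rho z^2+\tfrac34\gamma^2s^2\rho .
\end{equation}
So~\eqref{coerc} and~\eqref{CS} remain valid, with $a=2/3$ in the cavity. The
last term of~\eqref{hgap} penalizes atoms that lie deep inside it.

By symmetry it suffices to treat the left half. Insert~\eqref{gap}
in~\eqref{source}, and use $P=\frac12\rho(z^2+\frac23z)$. With
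$\kappa=\frac32+2s(1-s)$ and any $\theta>0$,
\begin{align*}
\theta h-t\mathcal S={}&\big(2s+\tfrac\theta2\big)|D\psi|^2-\gamma s\kappa\,j
+\rho\gamma^2s^2\big[\tfrac34\theta+\tfrac32(1-s)\big]\\
&+\rho\big[(s+\tfrac\theta2)z^2+\tfrac23sz\big].
\end{align*}
Use $|j|\le A|D\psi|$, and minimize the two quadratics over $|D\psi|$ and $z$.
This gives $\theta h-t\mathcal S\ge\rho s^2\Phi_\theta(s)$, where
\[
\Phi_\theta(s)=\gamma^2\Big[\tfrac34\theta+\tfrac32(1-s)
-\frac{\kappa^2}{8s+2\theta}\Big]-\frac{2}{9(2s+\theta)} .
\]
Since $4s(1-s)\le1$, we have $\kappa^2\le\frac94+7s(1-s)$. At $\theta=1$ the
bracket is therefore at least
\[
\frac{\frac94+8s-5s^2}{8s+2}
=\frac{9}{8(2s+1)}+\frac{s(\frac72+11s-10s^2)}{(8s+2)(2s+1)}
\ge\frac{9}{8(2s+1)} .
\]
Thus $\Phi_1\ge(\frac98\gamma^2-\frac29)/(2s+1)$, which is positive on $[0,1]$
when $\gamma>4/9$, that is, when $\Gamma>8/9$. By continuity,
$\Phi_\theta\ge0$ on $[0,1]$ for some $\theta<1$. Hence
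$\mathcal S\le\theta h/t$ in the cavity. The other terms are estimated as in
Sec.~\ref{s:mf}, and we obtain
\[
\dot\HH\le\frac{\theta}{t}\,\HH+Ct^{-6/5}(1+\HH),
\qquad\text{hence}\qquad \HH\le Ct^\theta .
\]
This completes the energy estimates for Theorem~\ref{th:main}.

For $0<\Gamma<2\delta_0$ the profile (B) has $1/4<\rho_m<4/9$. It describes a
liquid under tension. Although $e(\rho|r)$ is now negative at $\rho=0$, this
flow can last forever.

\begin{theorem}\label{th:meta}
Let $(R,U)$ be the profile (B) with $0<\Gamma<2\delta_0$. For any phases
$\alpha_1,\alpha_2$ and any $\eta>0$, there are a time $t_0$ and a nonempty open
set of data for which
\[
\sup_{x\in\mathbb R,\;t\ge0}
\Big||\psi(x,t)|-\sqrt{R\big(x/(t+t_0)\big)}\Big|\le\eta .
\]
For these data~\eqref{grad} and~\eqref{L1} hold with $\theta=0$.
\end{theorem}

\begin{proof}
Use the rounded profile $(r,v)$, and prescribe the data at $t=t_0$. Since
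$a\ge\sqrt{\rho_m}>1/2$, Eq.~\eqref{prel} gives $P(\rho|r)\ge0$. At $A=a$ the
bracket in~\eqref{erel} equals $4c^2(r)>0$. After decreasing $\eta$, we
therefore have $e(\rho|r)\ge C^{-1}(A-a)^2$ for $|A-a|\le\eta$.

As long as $\|A-a\|_\infty\le\eta$, the bounds~\eqref{CS} and~\eqref{master}
hold as before. Also, since $\|a_x\|_2^2\le C/t$,
\[
\|A-a\|_\infty^2\le\|A-a\|_2\,\|A_x-a_x\|_2\le C(\HH+t^{-1}).
\]
Take $\psi(x,t_0)=a\exp i[\int_0^xv+\beta(x/t_0)]$. Here $\beta$ is smooth and
is constant on each side of $[-1,1]$. Its two end values, taken in $[0,2\pi)$,
are chosen to match $\alpha_1$ and $\alpha_2$. Then $\HH(t_0)=O(1/t_0)$, and
\eqref{master} gives $\HH=O(t_0^{-1/5})$.

For large $t_0$ this improves the assumed bound to
$\|A-a\|_\infty\le\eta/2$. By continuity it holds for all $t\ge t_0$, and the
same is true for all nearby data. We also have $|a-\sqrt R|\le Ct^{-3/5}$, which
gives the uniform estimate after a shift of time. Finally
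$\|\rho-r\|_2+\|D\psi\|_2\le C$, so the Cauchy-Schwarz inequality
gives~\eqref{L1}. The shift of time changes $R$ and $RU$ by $O(1)$ in $L^1$.
\end{proof}

Theorems~\ref{th:main} and~\ref{th:meta} together imply bistability. Take
$\rho_1=\rho_2\ge4/9$, $u_1=-u_2$, $\alpha_2-\alpha_1=\pi$ and
$0<\Gamma<2\delta_0$. The wide ramp constructed in the last proof stretches the
liquid to the density $\rho_m$ and never breaks it. Now alter this ramp on a
bounded interval so that it becomes odd. The liquid then tears, and a cavity of
width $\Gamma t+o(t)$ opens. The two initial states agree outside a bounded
interval, but their long-time limits differ.

In Ref.~\cite{CMKK} the creation of kink pairs was associated with $\rho_m$
falling below $1/4$, that is, with $\Gamma>2\delta_0$. With a phase step of
$\pi$, a cavity opens as soon as $\Gamma>0$.

\subsection{Traveling DSWs}

For small $\rho_2>0$, Ref.~\cite{CMKK} observed a periodic wave joined to the
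right background by a narrow traveling segment. The segment was interpreted as a
Whitham shock~\cite{SH}, that is, a jump that satisfies the Rankine-Hugoniot
conditions for the averages of~\eqref{laws}. This can be true only
approximately.

\begin{proposition}\label{pr:tdsw}
Consider a periodic traveling wave of speed $v_s$ with nonconstant density, and
a plane wave with $\rho_2>0$ and $u_2\ne v_s$. They cannot satisfy the three
Rankine-Hugoniot conditions at the speed $v_s$. In particular, no traveling wave
connects them.
\end{proposition}

\begin{proof}
In the frame moving with $v_s$, both waves have the form
$A(x)e^{i\varphi(x)-iBt}$. Their fluxes $(m,S,Q)$ are constants $(J,\Pi,JB)$,
and
\[
A''=\frac{d}{dA}\frac{\mathcal Q(A)}{A^2},\qquad
\tfrac12A^2A'^2=\mathcal Q(A)
:=\tfrac12A^6-\tfrac23A^5-BA^4+\Pi A^2-\tfrac12J^2 .
\]
The jump conditions say that the fluxes agree. Since
$J=\rho_2(u_2-v_s)\ne0$, both waves then have the same polynomial $\mathcal Q$.
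The plane wave gives a positive double root. The minimum and maximum of the
periodic wave give two positive simple roots. But $\mathcal Q$ has at most five
nonzero coefficients, the first positive and the last negative. By Descartes'
rule it has at most three positive roots, counted with multiplicity. This is a
contradiction.
\end{proof}

\section{Summary and future challenges}\label{s:sum}

We have classified the shock-free self-similar flows of the eGPE Riemann
problem, and proved convergence to them for data of arbitrary size in the
regimes of Theorem~\ref{th:main}. For the dam break into vacuum this gives a
necessary and sufficient condition for laminar flow. Its threshold is the
saturation density $4/9$, and not the hyperbolic threshold $1/4$. When the two
sides separate slowly, the outcome can depend on the interior of the initial
step.

Several questions remain. Corollary~\ref{co:osc} excludes a slowly varying
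self-similar limit, but it does not describe what replaces it. The edge speeds
of the DSWs, and the transition near $\rho_1=0.15$ found in Ref.~\cite{CMKK},
still rest on formal or numerical arguments. We have not decided whether all
data cavitate for $2\delta_0<\Gamma\le8/9$. The constant $8/9$ comes from the
choice~\eqref{gap} and is not claimed to be optimal. We also do not know whether
the profile (D) with a nontrivial jump, or the borderline profile (B) with
$\Gamma=2\delta_0$, is realized. Finally, the estimate~\eqref{master} depends
mainly on the signs in~\eqref{erel} and~\eqref{prel}. This suggests applying it
to the cubic-quintic model and to the radial flows of Ref.~\cite{Bristy}.

\appendix

\section{Global solutions}\label{a:exist}

We adapt the standard argument for nonzero boundary conditions~\cite{Gallo}.
Let $N(\psi)=f(|\psi|^2)\psi$. The function $w=\psi-\Psi$ solves
\[
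iw_t+\tfrac12w_{xx}=N(\Psi+w)-N(\Psi)+G,
\]
where $G$ is smooth and has fixed compact support in $x$. The derivative of $N$
is locally Lipschitz, so the right side is locally Lipschitz in $w\in H^1$.
Contraction gives a unique local solution, whose lifespan is controlled by
$\|w\|_{H^1}$.

The second derivatives of $N$ are locally bounded, and smooth away from zero.
For $|x|\ge2$, either $\Psi=0$ or $|\Psi|$ is a positive constant. Hence
\[
\|N(\Psi+w)-N(\Psi)\|_{H^2}\le C(\|w\|_{H^1})\,(1+\|w\|_{H^2}),
\]
and $H^2$ regularity persists.

Apply Lemma~\ref{le:id} with any smooth, time-independent $(v,\mu,p)$ that has
the required end values. Let $Y=1+\|w\|_{H^1}^2+\|w\|_4^4$. Then
\[
\HH\ge\tfrac14\|w_x\|_2^2+\tfrac14\|w\|_4^4-C(1+\|w\|_2^2),
\qquad |\dot\HH|\le CY .
\]
Since $|N(\Psi+w)-N(\Psi)|\le C(|w|+|w|^3)$, we also have
$\frac{d}{dt}\|w\|_2^2\le CY$. For large $C_1$, the quantity
$\HH+C_1(1+\|w\|_2^2)$ thus dominates a multiple of $Y$ and grows at most
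exponentially. The solution is global.

\section{Classification of laminar profiles}\label{a:class}

\emph{Proof of Theorem~\ref{th:class}.} For a self-similar solution, a
conservation law $q_t+F_x=0$ reads $(F-\xi q)'=-q$. Define
\[
J=R(U-\xi),\qquad \Pi=R(U-\xi)^2+P(R),\qquad B=\tfrac12(U-\xi)^2+f(R).
\]
The fluxes $J$, $\Pi$ and $JB$ are combinations of the three quantities
$F-\xi q$, with coefficients polynomial in $\xi$. So they are locally
Lipschitz. The first two laws give
\[
J'=-R,\qquad \Pi'=-2J .
\]
Thus $J$ is nonincreasing. It is positive on an interval $(-\infty,\xi_-)$,
zero between $\xi_-$ and $\xi_+$, and negative on $(\xi_+,\infty)$. Here
$\xi_+=\infty$ if $\rho_2=0$. On $(\xi_-,\xi_+)$ we have $R=0$.

Consider $\xi<\xi_-$, where $R$ is locally bounded away from zero. As functions
of $(R,J)$, we have $\Pi=J^2/R+P$ and $B=J^2/(2R^2)+f$. Therefore
\[
\partial_R\Pi=R\,\partial_RB=c^2-J^2/R^2 .
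\]
The function $R^2c^2$ is negative on $(0,1/4)$, and increases from $0$ to
$\infty$ on $[1/4,\infty)$. So $\partial_R\Pi$ changes sign exactly once, at a
sonic density $R_s(J)>1/4$ that depends smoothly on $J$. It follows that
\[
\partial_R(\Pi-R_sB)=(c^2-J^2/R^2)(1-R_s/R)>0\qquad\text{for }R\ne R_s .
\]
Hence $(J,\Pi,B)$ determines $R$ continuously, and $R$ is continuous on
$(-\infty,\xi_-)$.

Where $R\ne R_s(J)$, the implicit function theorem shows that $R$ is $C^1$. The
equation $\Pi'=-2J$ becomes $(c^2-J^2/R^2)R'=0$, so $R$ and $U=\xi+J/R$ are
locally constant. A constant state is sonic, $U-\xi=c(R)$, for at most one value
of $\xi$. No interval of constancy can therefore have two sonic endpoints, and
the sonic set is an interval, possibly empty. On it $J=Rc(R)$, and $J'=-R$ gives
$(\ell+c)(R)'=-1$. This is the 1-fan~\eqref{fans}.

So for $\xi<\xi_-$ the profile consists of the left state, at most one fan, and
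at most one further constant state. Its limit at $\xi_-$ is a state
$(\rho_-,\xi_-)$. Either $\rho_-=\rho_1$ and $\xi_-=u_1$, or
$1/4\le\rho_-<\rho_1$ and $\xi_-=V_1-\ell(\rho_-)$. If $\rho_2>0$, the mirror
statement holds for $\xi>\xi_+$, with a limit $(\rho_+,\xi_+)$.

It remains to use the continuity of $\Pi$, which equals $P(\rho_\pm)$ at
$\xi_\pm$. If $\xi_-<\xi_+$, then $\Pi=0$ between these points. The adjacent
densities are then $4/9$, which gives (A) or (C). If $\xi_-=\xi_+$, then
$P(\rho_-)=P(\rho_+)$. For $\rho_2\ge1/4$ both densities lie where $P$ is
strictly increasing, so they coincide, which gives (B). For $0<\rho_2<1/4$ there
is no 2-fan, which gives (D).

Conversely, (A)--(D) solve~\eqref{euler} piecewise, and $J$, $\Pi$, $JB$ are
continuous across their jumps. So they are laminar profiles.

For a dam break with $\rho_1>\rho_2\ge1/4$ we have
$\Gamma=-\ell(\rho_1)-\ell(\rho_2)<-2\ell(\rho_2)$. This excludes (B) and (C).
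In (D) the fan must be empty, because $U$ increases across it, and so
$P(\rho_1)=P(\rho_2)$. \hfill$\square$

\medskip
\emph{Proof of Corollary~\ref{co:osc}.} Suppose that both alternatives fail for
every $K$. Evaluate all fields at $(Tx,Tt)$ and let $T\to\infty$. Locally in
$t>0$, we then have $\rho\to R$ and $\psi_x-iU\psi\to0$ in $L^2$. Moreover
$\psi$ is bounded in $L^6$ and $\psi_{xx}$ is bounded in $L^2$. Consequently
$m$, $|\psi_x|^2$, $P$, $e$ and $fm$ converge in $L^1$ to their dispersionless
values. Also $\rho_{xx}\to0$ in the sense of distributions.

The quantity $\mathrm{Re}(\psi^*\psi_{xx})=\frac12\rho_{xx}-|\psi_x|^2$ is
bounded in $L^{3/2}$, so it converges weakly in that space to $-RU^2$. Therefore
\[
\mathrm{Im}(\psi_x^*\psi_{xx})
=-U\,\mathrm{Re}(\psi^*\psi_{xx})+o(1)\rightharpoonup RU^3 ,
\]
where the error is small in $L^1$. Equations~\eqref{laws} thus pass to the
limit~\eqref{euler}. This makes $(R,U)$ a laminar profile, a contradiction.
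\hfill$\square$

\section{From the energy bound to the density profile}\label{a:mass}

We prove~\eqref{L1}, given that $\HH\le Ct^\theta$. The energy alone does not
suffice, because it cannot tell the vacuum from the saturated liquid. Fix a
large time $T$ and put $L=T^{(2+\theta)/3}$.

\emph{Mass in the vacuum sector.} We claim that at time $T$ the mass in the set
$\{R=0\}$ is at most $CL$. In case (ii) this set is empty.

In case (i), let $\zeta=\min\{1,(x-V_1t)_+/L\}$ and $M=\int\rho\zeta^2dx$. The
weight $\zeta$ moves with the comparison velocity, so
\[
\dot M=2\int\zeta\zeta_x\,j\,dx\le\frac2L\sqrt{2M\HH}.
\]
Since $M(t_0)\le C$, we get $M(T)\le C(1+T^2/L^2)\le CL$. By~\eqref{CS}, the
strip $0<x-V_1T<L$ also holds a mass of at most $CL$. In case (iii) the same
computation applies on $x<0$, because $m(0,t)=0$.

In case (iv), the last term of~\eqref{hgap} bounds the mass lying farther than
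$L$ from both edges of the cavity by $C\HH T^2/L^2\le CL$. The two remaining
strips again hold at most $CL$.

\emph{Total mass.} Increase $K$ so that the comparison flow is constant on each
side of the cone $|x|\le Kt$ for $t\ge t_0$. For $t_0\le t\le T$, let $\phi(x,t)$
be a trapezoid that equals $1$ on $|x|\le KT$ and has support of length $O(T)$.
Choose its two ramps to have width $T$ and to move with the respective far-field
values of $v$. Then $\int R\phi\,dx$ is constant in time, and by~\eqref{CS}
\[
\Big|\frac{d}{dt}\int\rho\phi\,dx\Big|=\Big|\int j\phi_x\,dx\Big|
\le CT^{(\theta-1)/2}.
\]
At $t=t_0$ the function $\rho-R$ lies in $L^2$, so
$\int(\rho-R)\phi\,dx=O(T^{1/2})$. At time $T$ we obtain
\[
\Big|\int(\rho-R)\phi\,dx\Big|\le CT^{(1+\theta)/2}\le CL .
\]

\emph{Conclusion.} On the set $\{R>0\}$ the rounding changes $R$ and $U$ by
$O(T^{-1/5})$ in $L^1$. By~\eqref{CS}, the integral of $(\rho-R)_+\phi$ over
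this set is $O(T^{(1+\theta)/2})$. Over the vacuum sector it is $O(L)$, by the
first step. Therefore
\[
\int|\rho-R|\phi\,dx=2\int(\rho-R)_+\phi\,dx-\int(\rho-R)\phi\,dx\le CL .
\]
The bound for the momentum follows from
$m-RU=j+(\rho-R)v+R(v-U)$ and~\eqref{CS}. On any bounded interval of times,
\eqref{grad} and~\eqref{L1} follow from Appendix~\ref{a:exist}. This completes
the proof of Theorem~\ref{th:main}.

\end{document}
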